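\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\inst}[1]{\mathcal{#1}}
\newcommand{\absorbs}{\trianglelefteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{The exponent of robust satisfiability\\ in near unanimity structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the constraint satisfaction problem of a $d$-element structure with a near unanimity polymorphism has a robust algorithm with loss $O(\eps^{1/k-\eta})$, where $k=\lfloor d/2\rfloor+1$ and $\eta>0$ is arbitrary. Under the Unique Games Conjecture the exponent $1/k$ is best possible, even for binary structures with a majority polymorphism. In particular, no single exponent serves all problems with polynomial loss, which answers a question of Dalmau and Krokhin.
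\end{abstract}

\section{Introduction}

Let $\relstr A$ be a finite relational structure with finite signature. A randomized polynomial-time algorithm for $\CSP(\relstr A)$ is \emph{robust with loss $g$} if the following holds for every $\eps\ge0$: on an instance in which some assignment violates at most an $\eps$-fraction of the constraints, it finds an assignment violating at most a $g(\eps)$-fraction in expectation. One requires $g(\eps)\to0$ as $\eps\to0$. The notion goes back to Zwick~\cite{Zwick}, and Barto and Kozik~\cite{BK16} proved that every structure of bounded width has a robust algorithm.

The loss is \emph{polynomial} if $g(\eps)=O(\eps^{1/k})$ for some $k$. Dalmau and Krokhin~\cite{DK13} asked whether polynomial loss, when it is achievable at all, is achievable with $k$ bounded by an absolute constant. In~\cite{DKKMMO} it was proved that a near unanimity polymorphism gives polynomial loss with $k=6|A|^r+7$, where $r$ is the largest arity of a relation, and with $k=6|A|+7$ for binary structures. The authors asked whether the dependence on $|A|$ can be avoided or the exponents form a strict hierarchy, and proposed majority polymorphisms as the first case to study.

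The exponent $1/2$ is known in several special cases. These include 2-SAT~\cite{CMM}, the dual discriminator~\cite{DKKMMO} and, up to a logarithmic factor, plurality polymorphisms~\cite{BCGPZ}. To our knowledge, no near unanimity structure was known to need more than the loss $\Omega(\sqrt\eps)$ needed for Max-Cut~\cite{KKMO}. We determine the worst-case exponent for every domain size. Throughout the paper,
\[
d=|A|\ge2\qquad\text{and}\qquad k=\lfloor d/2\rfloor+1 .
\]

\begin{theorem}\label{thm:main}
Let $\relstr A$ be a $d$-element structure with a near unanimity polymorphism and let $\eta>0$. Then $\CSP(\relstr A)$ has a robust algorithm with loss $O(\eps^{1/k-\eta})$.
\end{theorem}

The exponent depends neither on the arities of the relations nor on the arity of the polymorphism. The second theorem shows that it cannot be improved.

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture. For every $d\ge2$ there are $c>0$ and a $d$-element binary structure $\relstr A$ with a majority polymorphism such that, for all sufficiently small $\eps>0$, it is NP-hard to distinguish the $(1-\eps)$-satisfiable instances of $\CSP(\relstr A)$ from those that are not $(1-c\,\eps^{1/k})$-satisfiable.
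\end{theorem}

A proof of the Unique Games Conjecture~\cite{Khot} has recently been announced~\cite{UG}. We keep it as a hypothesis, and use it only to turn an explicit integrality gap into hardness.

Define the \emph{exponent} of $\relstr A$ as the supremum of those $\alpha$ for which loss $O(\eps^\alpha)$ is achievable. Under the conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the least exponent of a $d$-element near unanimity structure is thus exactly $1/k$, and each of $1/2,1/3,1/4,\dots$ is the exponent of a structure with a majority polymorphism. This settles both questions.

Part of our proof resembles the strategy of Barto and Bul\'in~\cite{BB}, which builds on~\cite{Zhuk}: use absorption and a loop lemma to replace a primitive positive definition by a tree definition, then study how subsets travel along the long paths of the tree. We use tree definitions repeatedly to eliminate variables, one scale of a semidefinite solution at a time.

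\section{Preliminaries}

An \emph{instance} is a list of constraints $R(x_1,\dots,x_n)$, where $R\subseteq A^n$. Constraints may be repeated, and so may variables within a scope. In an instance of $\CSP(\relstr A)$ all relations come from $\relstr A$. An operation $f$ of arity at least $3$ is a \emph{near unanimity} operation if it returns $a$ whenever all arguments but at most one equal $a$. A ternary one is a \emph{majority} operation. If $\relstr A$ has a near unanimity polymorphism, then satisfiability can be decided, and a solution found, in polynomial time~\cite{FV}. A \emph{subpower} of an algebra is a subuniverse of a finite power.

A \emph{step} from $x_i$ to $x_j$ consists of a constraint $R(x_1,\dots,x_n)$ and two positions $i\ne j$. Its relation is the projection of $R$ to $(i,j)$. A \emph{walk} $p$ is a sequence of consecutive steps, and its relation is the composition of their relations. We write $G+p$ for the image of $G\subseteq A$ under this relation, $p+q$ for concatenation, and $jp$ for $p$ repeated $j$ times.

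The \emph{basic SDP} of an instance asks for a unit vector $u_0$, vectors $u_{x,a}$ with $\sum_{a\in A}u_{x,a}=u_0$ for each variable $x$, and, for each constraint $C$, a probability distribution $\mu_C$ on assignments to its variables. They must satisfy
\[
\langle u_{x,a},u_{y,b}\rangle=\mu_C(x=a,\ y=b)
\]
for all $x,y$ in the scope of $C$, including $x=y$. The \emph{error} $e_C$ is the $\mu_C$-probability that $C$ is violated, and the average error is minimized. Its minimum is at most $\eps$ on a $(1-\eps)$-satisfiable instance. Put $u_{x,G}=\sum_{a\in G}u_{x,a}$ and call $\mu_x(G)=\|u_{x,G}\|^2$ the \emph{mass} of $G$ at $x$. For $x,y$ in the scope of $C$,
\begin{equation}\label{eq:dist}
\|u_{x,G}-u_{y,H}\|^2=\mu_C(x\in G,\ y\notin H)+\mu_C(x\notin G,\ y\in H).
\end{equation}
As is customary, we ignore the exponentially small numerical errors made in solving the SDP and in sampling real numbers.

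\section{Absorption}

In this section $\alg A=(A;f)$, where $f$ is a near unanimity operation of arity $\kappa+1$. The goal is a criterion for extending a partial assignment that refers only to trees.

\subsection{Absorption and pp-definitions}

For subpowers $B\subseteq C$ we say that $B$ \emph{absorbs} $C$, written $B\absorbs C$, if $f(B,\dots,B,C,B,\dots,B)\subseteq B$ wherever $C$ is placed. Every singleton absorbs $A$. Applying $f$ to the witnesses of a formula gives the following standard fact (see~\cite{BB}).

\begin{lemma}\label{lem:pp}
If each subpower in a primitive positive (pp-) formula is replaced by one that absorbs it, then the relation defined by the new formula absorbs the relation defined by the old one.
\end{lemma}

Absorption excludes essential relations of large arity~\cite{BB}. For singletons this is the Baker--Pixley theorem.

\begin{proposition}[\cite{BP}]\label{prop:bp}
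A tuple belongs to a subpower $R$ of $\alg A$ whenever each of its projections to at most $\kappa$ coordinates belongs to the corresponding projection of $R$.
\end{proposition}

\subsection{Loops and consistency}

We use two further published results. The first is a higher-arity relative of the loop lemma in~\cite{BB}.

\begin{theorem}[Barto, Kozik, Willard~\cite{BKW}]\label{thm:bkw}
Let $\alg S$ be a finite idempotent algebra and let $U\absorbs U'\le\alg S^n$. If $U$ projects onto $S$ in every coordinate and $U'$ contains all constant tuples, then $U$ contains a constant tuple.
\end{theorem}

An instance is \emph{$1$-consistent} with nonempty domains $B_y$ if each constraint relation projects onto $B_y$ at each position occupied by $y$. It is a \emph{$pq$-instance} if, moreover, for all closed walks $p,q$ at a variable $y$ there is $j$ such that $a\in\{a\}+j(p+q)+p$ for all $a\in B_y$.

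\begin{theorem}[Kozik~\cite{Kozik}]\label{thm:kozik}
A $pq$-instance whose domains and relations are subpowers of $\alg A$ has a solution.
\end{theorem}

Kozik proves this for all bounded width algebras. Repeated variables in scopes cause no difficulty, since they can be replaced by copies joined by equality constraints.

\subsection{Tree definitions}

Let $Y$ be a set of variables of an instance, with domains $B_y$ for $y\in Y$. A \emph{tree formula over $Y$} is a finite tree with \emph{variable nodes}, labeled by members of $Y$, and \emph{constraint nodes}, labeled by constraints. A constraint node has one edge for each position occupied by a variable $y\in Y$, and this edge leads to a node labeled by $y$. There are no other edges. The remaining positions are called \emph{outer}.

A solution of the formula gives each variable node an element of its domain and each constraint node a tuple of its relation, in agreement along the edges. Different outer positions are not tied together. If some outer positions are \emph{marked}, the projection of the solution set to them is a constraint on the variables that occupy them. We call it a \emph{tree constraint}.

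Arguments close to the next lemma appear in~\cite{BKW,Kozik,DKKMMO}. We prove the form that we need.

\begin{lemma}\label{lem:extend}
Consider an instance whose relations are subpowers of $\alg A$, and a set $Y$ of variables meeting every scope. Suppose that projecting each relation to its $Y$-positions gives a $pq$-instance with domains $B_y\le\alg A$. Let $h$ be an assignment to the variables outside $Y$ that satisfies all tree constraints with at most $\kappa$ marks. Then $h$ extends to a solution.
\end{lemma}

\begin{proof}
For a constraint with relation $R$, let $R^Y$ be the projection to the $Y$-positions. Let $R^h\subseteq R^Y$ be the projection of those tuples that agree with $h$ at the other positions. Then $R^h\absorbs R^Y$ by Lemma~\ref{lem:pp}.

A \emph{reduction} is a choice of $C_y\absorbs B_y$ for each $y\in Y$ and of $R'\absorbs R^Y$ with $R'\subseteq R^h$ for each constraint, such that every tree formula has a solution with these domains and relations. Proposition~\ref{prop:bp}, applied to the relation on all outer positions of a tree formula, shows that the sets $B_y$ and $R^h$ form a reduction. Take a minimal reduction.

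It is $1$-consistent. Indeed, intersecting $R'$ with the product of the domains gives a reduction. So does replacing $C_y$ by the projection of $R'$ to a position of $y$, because a copy of this constraint can be attached to every $y$-node of a tree formula.

Let $p,q$ be closed walks at $y$. Choose $j$ such that the relation $Q$ of $j(p+q)+p$, computed from the relations $R^Y$, is reflexive on $B_y$. Let $P\absorbs Q$ be the relation of the same walk in the reduction. Both projections of $P$ equal $C_y$, and $C'=\{a\mid(a,a)\in P\}$ absorbs $B_y$.

Consider a tree formula whose $y$-nodes are $v_1,\dots,v_n$, with $n\ge1$, and let $\alg S$ be the algebra of its solutions in the reduction. The relation
\[
U=\{(s_1,s_1',\dots,s_n,s_n')\in S^{2n}\mid (s_i(v_i),s_i'(v_i))\in P\text{ for all }i\}
\]
projects onto $S$ in every coordinate, by $1$-consistency. It absorbs the relation defined in the same way from $Q$, which contains all constant tuples. Theorem~\ref{thm:bkw} gives $s\in S$ with $s(v_i)\in C'$ for all $i$.

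Thus replacing $C_y$ by $C'$ gives a reduction, and $C'=C_y$ by minimality. So the minimal reduction is a $pq$-instance. It has a solution by Theorem~\ref{thm:kozik}, and this solution extends $h$ because $R'\subseteq R^h$.
\end{proof}

\section{Proof of the main result}

We now prove Theorem~\ref{thm:main}. By adding dummy arguments to the polymorphism $f$, we may assume that it has arity $\kappa+1$ and that all relations of $\relstr A$ have arity at most $\kappa$. As in~\cite{BK16,DKKMMO}, the algorithm deletes a few constraints and solves the rest exactly. The argument has four parts.

\begin{itemize}
\item We perturb the masses by Gaussian noise at a bounded number of scales (Subsection~\ref{sub:pot}).
\item Each variable gets a \emph{rank}, a scale at which its perturbed masses are in general position. The ranks determine which constraints are deleted (Subsection~\ref{sub:rank}).
\item The remaining constraints have a property that we call \emph{softness} (Subsection~\ref{sub:soft}).
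\item Softness allows us to replace the variables of highest rank by tree constraints, and these are again soft. By induction there is a solution (Subsection~\ref{sub:elim}).
\end{itemize}

\subsection{Preprocessing}

Fix an integer $L$ with $(4d+2)/(kL)<\eta$ and put $m=kL$. Define constants
\[
M_m=2\kappa,\qquad M_{t-1}=4\kappa(M_t+2\kappa)\bigl(9(M_t+\kappa)\bigr)^{2\kappa},\qquad K=(M_0+2)d .
\]
If the input is satisfiable, we solve it. Otherwise $\eps$ is at least the reciprocal of the number of constraints. We solve the basic SDP and let $\eps'\le\eps$ be the larger of this reciprocal and the average error. Let $\rho$ be the least integer power of $2$ with $\rho^m\ge\eps'$, and put
\[
\delta=\rho^L,\qquad \Delta_s=\rho^s,\qquad \sigma_s=\delta\Delta_s .
\]
The average error is at most $\delta^k=\rho^m=O(\eps)$. We may assume that $\rho$ is smaller than any fixed positive constant, since otherwise every assignment has loss $O(\eps)$. The notation $\tilde O$ hides constant factors and constant powers of $\log(1/\delta)$. All constants may depend on $\relstr A$ and $L$.

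\subsection{Potentials}\label{sub:pot}

For each \emph{round} $s\in\{1,\dots,m\}$ choose independently a standard Gaussian vector $g_s$ and a uniform $\omega_s\in[0,\Delta_s)$. With $Z=\ln(1/\delta)$, define the \emph{potential}
\[
\varphi^s_x(G)=\mu_x(G)+\frac{\sqrt{\sigma_s}}{Z}\,\langle g_s,u_{x,G}\rangle\qquad(G\subseteq A).
\]
It is additive in $G$, and $\varphi^s_x(A)$ does not depend on $x$. We omit the subscript when the variable is clear.

A constraint $C$ is \emph{typical} if $|\langle g_s,v\rangle|\le Z\|v\|$ for all rounds $s$ and all $v=u_{x,G}-u_{y,H}$ with $x,y$ in its scope. This fails with probability $O(e^{-Z^2/2})=O(\delta)$. Since $\sqrt{\sigma_s}\,\|v\|\le(\|v\|^2+\sigma_s)/2$, equation~\eqref{eq:dist} gives, for $x,y$ in a typical constraint,
\begin{align}
|\varphi^s_x(G)-\mu_x(G)|&\le(\mu_x(G)+\sigma_s)/2,\label{eq:one}\\
\varphi^s_y(H)&\ge\varphi^s_x(G)-2\mu_C(x\in G,\ y\notin H)-\sigma_s.\label{eq:two}
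\end{align}
In particular, removing from $G$ a set of mass at most $w$ lowers $\varphi^s(G)$ by at most $2w+\sigma_s$.

Potentials will be compared with \emph{thresholds}. Let $W_s=\{2^i\sigma_s\mid i\ge0\}$, and let $\Theta_s(N)$ consist of the numbers obtained from a point of the grid $\omega_s+\Delta_s\mathbb Z$ by subtracting at most $N$ members of $W_s$, with repetitions allowed. Put $\Theta_s=\Theta_s(2\kappa m)$. As $\Delta_s/\sigma_s=1/\delta$ is a power of $2$, the set $\Theta_s$ has $\tilde O(1)$ points in each period of length $\Delta_s$.

The \emph{margin} $r_s(x)$ is the distance between $\Theta_s$ and $\{\varphi^s_x(G)\mid G\subseteq A\}$. Since $\omega_s$ is uniform,
\begin{equation}\label{eq:margin}
\Pr[r_s(x)\le z]=\tilde O(z/\Delta_s).
\end{equation}

\subsection{Ranks}\label{sub:rank}

Fix a variable $x$ and write $\mu=\mu_x$. An element $a$ is \emph{crowded} if some $b\ne a$ satisfies $\mu(a)/(6d)\le\mu(b)\le\mu(a)$. A round $t$ is \emph{admissible} for $x$ if
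\begin{itemize}
\item[(i)] no element has mass in $(\Delta_{t+1},8\Delta_t)$, and
\item[(ii)] no crowded element has mass in $[\Delta_t,\ \Delta_t/(\delta\rho^2))$.
\end{itemize}
Let $D^t_x=\{a\mid\mu(a)\ge8\Delta_t\}$, which is nonempty as $\rho$ is small. Round $t$ \emph{separates} $x$ if $|\varphi^t_x(G)-\varphi^t_x(H)|>\Delta_t$ for all distinct $G,H\subseteq D^t_x$.

\begin{lemma}\label{lem:adm}
At most $\beta=(k-1)L+4d$ rounds are not admissible for $x$. An admissible round separates $x$ with probability $1-\tilde O(\rho)$.
\end{lemma}

\begin{proof}
Each element violates (i) in at most two rounds. For (ii), sort the elements of positive mass and cut the list wherever the ratio of consecutive masses exceeds $6d$. A crowded element lies in a piece with at least two elements, and there are at most $\lfloor d/2\rfloor=k-1$ such pieces. Masses within a piece differ by a factor of at most $(6d)^d\le1/\rho$. Hence each piece violates (ii) in at most $L+4$ rounds. The total is at most $2d+(k-1)(L+4)\le\beta$.

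Now let $t$ be admissible, let $G\ne H$ be subsets of $D^t_x$, and let $a$ be a heaviest element of their symmetric difference. If $\mu(a)\ge\Delta_t/(\delta\rho^2)$, then $\varphi^t(G)-\varphi^t(H)$ is Gaussian with standard deviation at least $\Delta_t/(\rho Z)$. It lies in $[-\Delta_t,\Delta_t]$ with probability at most $\rho Z$.

Otherwise $a$ is not crowded, so the rest of the symmetric difference has mass at most $\mu(a)/6$. With probability $1-O(\delta)$ we may apply~\eqref{eq:one} to each element, and get
\[
|\varphi^t(G)-\varphi^t(H)|\ge\mu(a)/4-d\sigma_t/2>\Delta_t. \qedhere
\]
\end{proof}

Let $h_s$ be the least integer $h\ge0$ with $r_s(x)>2K\Delta_{s+h+1}$. If round $s$ is admissible and does not separate $x$, replace $h_s$ by $\max(h_s,1)$. We say that round $s$ \emph{blocks} the rounds $t$ with $s\le t<s+h_s$. The \emph{rank} $T(x)$ is the first admissible round that is not blocked, or $\infty$ if there is none.

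\begin{lemma}\label{lem:tail}
For $0\le t\le m$ we have $\Pr[T(x)>t]=\tilde O(\rho^{t-\beta})$.
\end{lemma}

\begin{proof}
Assume $t>\beta$, as otherwise there is nothing to prove. The variables $h_s$ are independent. By~\eqref{eq:margin} and Lemma~\ref{lem:adm}, $\Pr[h_s\ge h]=\tilde O(\rho^h)$. If $T(x)>t$, then at least $t-\beta$ of the first $t$ rounds are blocked. Thus $h_s\ge n_s$ for all $s\le t$, for some nonnegative integers $n_s$ with sum $t-\beta$. There are boundedly many such sequences, and each has probability $\tilde O(\rho^{t-\beta})$.
\end{proof}

The rank of a constraint is the largest rank of its variables. The algorithm deletes a constraint $C$ if
\begin{itemize}
\item[(a)] $C$ is not typical, or
\item[(b)] a variable $x$ of $C$ has infinite rank or has $r_s(x)\le2K\sigma_s$ for some $s$, or
\item[(c)] $C$ has finite rank $t$ and $e_C>\Delta_{t+1}$.
\end{itemize}
These conditions can be tested in polynomial time. Since $\rho^{m-\beta}=\delta\rho^{-4d}$, cases (a) and (b) have probability $\tilde O(\delta\rho^{-4d})$. Case (c) has probability at most
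\[
\sum_{x\text{ in }C}\ \sum_{t\le m:\ \rho^{t+1}<e_C}\Pr[T(x)=t]=\tilde O(e_C\,\rho^{-\beta-2}).
\]
The average of $e_C$ is at most $\rho^m$. So the expected fraction of deleted constraints is
\[
\tilde O(\delta\rho^{-4d-2})=O(\eps^{1/k-\eta}).
\]

It remains to prove that the instance $\inst I$ formed by the surviving constraints has a solution. From here on the random choices are fixed, and we consider only the variables that occur in $\inst I$. Each of them satisfies~\eqref{eq:one}. If $x$ has rank $t$, then round $t$ separates $x$, and
\begin{equation}\label{eq:room}
r_s(x)>K(\Delta_{t+1}+\sigma_s)\qquad\text{for all }s\le t.
\end{equation}

\subsection{Soft constraints}\label{sub:soft}

A set $G$ is \emph{$w$-large} at $x$ if $\mu_x(A\setminus G)\le w$. Given a constraint $R(x_1,\dots,x_n)$, a position $j$, and sets $G_l$ for $l\ne j$, the \emph{image} at $j$ is
\[
\{a_j\mid(a_1,\dots,a_n)\in R\text{ and }a_l\in G_l\text{ for all }l\ne j\}.
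\]

\begin{definition}
A constraint of arity at most $\kappa$ whose relation is a subpower of $\alg A$ is \emph{$t$-soft} if the following hold for all $w\ge\Delta_{t+1}$, all positions $j$, and all sets $G_l$, where $H$ denotes the image at $j$.
\begin{itemize}
\item[(S1)] If every $G_l$ is $w$-large, then $H$ is $M_tw$-large.
\item[(S2)] Let $i\ne j$, $s\le t$ and $\theta\in\Theta_s(2\kappa t)$. If $\varphi^s(G_i)\ge\theta$ and $G_l$ is $w$-large for all $l\ne i,j$, then $\varphi^s(H)\ge\theta-M_t(w+\sigma_s)$.
\end{itemize}
\end{definition}

A $t$-soft constraint is clearly $t'$-soft for every $t'\le t$. The definition does not mention a local distribution, so it also makes sense for constraints that were not in the input.

\begin{lemma}\label{lem:base}
Every constraint of rank $t$ in $\inst I$ is $t$-soft.
\end{lemma}

\begin{proof}
We have $e_C\le\Delta_{t+1}\le w$. In (S1), a union bound under $\mu_C$ shows that $H$ is $\kappa w$-large. In (S2), it gives $\mu_C(x_i\in G_i,\ x_j\notin H)\le\kappa w$, and~\eqref{eq:two} applies. Finally, $M_t\ge2\kappa$.
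\end{proof}

\subsection{Elimination}\label{sub:elim}

We construct instances $\inst I_m=\inst I,\ \inst I_{m-1},\dots,\inst I_0$ with three properties: the variables of $\inst I_t$ are those of rank at most $t$; every constraint is $t'$-soft for its own rank $t'$; and every solution of $\inst I_{t-1}$ extends to a solution of $\inst I_t$. As $\inst I_0$ is empty, this will prove that $\inst I$ is satisfiable. The algorithm does not need to compute these instances.

Suppose that $\inst I_t$ is given, and write $M=M_t$. Let $Y$ be the set of variables of rank $t$. For $y\in Y$ put $D_y=D^t_y$, and let $B_y$ be the subuniverse of $\alg A$ generated by $D_y$. By (i), the set $D_y$ is $d\Delta_{t+1}$-large.

For a constraint of rank $t$ with relation $R$, let $R^\circ$ and $\widehat R$ be obtained by restricting each position of each $y\in Y$ to $D_y$ and to $B_y$, respectively. In this subsection walks visit only variables of $Y$, and $G+p$ is computed from the relations $R^\circ$.

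The first lemma says that losses do not accumulate along a walk, however long it is.

\begin{lemma}\label{lem:transport}
Let $p$ be a walk from $y$, let $G\subseteq D_y$, $s\le t$, and $\theta\in\Theta_s(2\kappa t)$.
\begin{itemize}
\item[(1)] If $\varphi^s(G)\ge\theta$, then $\varphi^s(G+p)\ge\theta$.
\item[(2)] If $G$ is $w$-large and $w\ge\Delta_t$, then $G+p$ is $9w$-large.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) it suffices to treat one step, ending at $y'$. Apply (S2) with $w=d\Delta_{t+1}$ and intersect the image with $D_{y'}$. This gives
\[
\varphi^s(G+p)\ge\theta-(M+2)d(\Delta_{t+1}+\sigma_s)\ge\theta-K(\Delta_{t+1}+\sigma_s).
\]
By~\eqref{eq:room}, no value of $\varphi^s_{y'}$ lies between this bound and $\theta$. Hence $\varphi^s(G+p)\ge\theta$.

For (2), we have $\varphi^t(G)\ge\varphi^t(A)-3w$. Apply (1) to the largest point of $\Theta_t(0)$ not exceeding $\varphi^t(G)$. It follows that $\varphi^t(G+p)\ge\varphi^t(A)-4w$. By additivity and~\eqref{eq:one}, the complement of $G+p$ has mass at most $8w+\sigma_t\le9w$.
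\end{proof}

\begin{lemma}\label{lem:pq}
The projections of the relations $\widehat R$ to their $Y$-positions form a $pq$-instance with domains $B_y$.
\end{lemma}

\begin{proof}
By (S1), an element of $D_y$ missing from a projection of $R^\circ$ would have mass at most $Md\Delta_{t+1}<\Delta_t$. So $R^\circ$ projects onto $D_y$ at each position of $y$, and the subpower $\widehat R$ projects onto $B_y$.

For $G\subseteq D_y$ let $\ell(G)$ be the largest point of $\Theta_t(0)$ not exceeding $\varphi^t_y(G)$. Since round $t$ separates $y$, the map $\ell$ is injective. It is monotone under inclusion, because singletons in $D_y$ have positive potential. By Lemma~\ref{lem:transport}, $\ell(G+p)\ge\ell(G)$ for every closed walk $p$ at $y$. Therefore, for closed walks $p,p'$ at $y$, each of the conditions
\[
G+p\subseteq G\qquad\text{and}\qquad G+p+p'=G
\]
implies $G+p=G$.

Let $p,q$ be closed walks at $y$, and let $S\subseteq D_y^2$ be the relation of $p+q$. Choose $j\ge1$ such that the $j$-fold composition $S^j$ satisfies $S^j\circ S^j=S^j$. For $a\in D_y$, let $U$ be the set of elements reachable from $a$ in $S$, including $a$. Then $U+p+q\subseteq U$, so equality holds, and $a$ lies on a cycle of $S$. Thus $a$ belongs to $G=\{a\}+j(p+q)$. From $G+j(p+q)=G$ we get $G+p=G$, so $a\in\{a\}+j(p+q)+p$.

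The relation of this walk computed from the $\widehat R$ is a subpower containing $(a,a)$ for all $a\in D_y$. Hence it contains $(a,a)$ for all $a\in B_y$.
\end{proof}

Let $\inst I_{t-1}$ consist of the constraints of $\inst I_t$ of rank less than $t$, together with all tree constraints over $Y$, formed from the $\widehat R$, with between $1$ and $\kappa$ marks. Only finitely many of these are distinct. By Lemmas~\ref{lem:extend} and~\ref{lem:pq}, every solution of $\inst I_{t-1}$ extends to $\inst I_t$. The next lemma therefore completes the construction and the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:tree}
Each of these tree constraints is $(t-1)$-soft.
\end{lemma}

\begin{proof}
Fix a tree formula, a mark $j$, sets $G_l$ at the other marks, and $w\ge\Delta_t$. Note that every $D_y$ is $w$-large. Let $\inst T$ be the subtree spanned by the constraint nodes that contain marks, rooted at the node containing $j$.

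We assign sets to the nodes of $\inst T$, from the leaves up. A variable node receives the intersection of the sets of its children. At a constraint node we restrict $R^\circ$ by the sets of its children and by the sets $G_l$ at its marks. We then project to the position of its parent, or to the mark $j$ at the root. By $1$-consistency, a solution on $\inst T$ extends to the whole formula. So the set at the root is contained in the image $H$ at $j$.

Call a node \emph{special} if it contains a mark or has at least two children. There are at most $2\kappa$ special nodes. Between consecutive special nodes a set is carried along a walk.

Suppose that all the sets $G_l$ at or below some node are $w$-large. At a special node the bound on the missing mass grows by a factor of at most $M+\kappa$. For a variable node this is a union bound, and for a constraint node it follows from (S1) and the final intersection with $D_y$. Along a walk the bound grows by a factor of at most $9$, by Lemma~\ref{lem:transport}(2). Hence the set at our node is $w_1$-large, where
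\[
w_1=\bigl(9(M+\kappa)\bigr)^{2\kappa}w .
\]
At the root this proves (S1).

For (S2), let $s\le t-1$, $\theta\in\Theta_s(2\kappa(t-1))$ and $\varphi^s(G_i)\ge\theta$, and follow the path from the mark $i$ to the root. All sets entering this path from the side are $w_1$-large. We maintain a threshold, initially $\theta$, that bounds the potential of the current set from below. A walk preserves the threshold, by Lemma~\ref{lem:transport}(1). At a special node the potential falls below it by at most
\[
z=(M+2\kappa)(w_1+\sigma_s).
\]
For a variable node this follows from~\eqref{eq:one}, and for a constraint node from (S2) and~\eqref{eq:one}. We then lower the threshold by a member of $W_s$ lying between $z$ and $2z$. This happens at most $2\kappa$ times, so all thresholds used belong to $\Theta_s(2\kappa t)$, as the applications of (S2) and Lemma~\ref{lem:transport} require.

No rounding is needed at the root, so its set has potential at least $\theta-(4\kappa-1)z$. Enlarging this set to $H$ lowers the potential by at most $\sigma_s\le z$, by~\eqref{eq:one}. Therefore
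\[
\varphi^s(H)\ge\theta-4\kappa z\ge\theta-M_{t-1}(w+\sigma_s). \qedhere
\]
\end{proof}

\subsection{Remarks on the proof}

Perturbing masses by small Gaussian noise comes from the 2-SAT algorithm of~\cite{CMM}. Sorting variables by levels and reducing to trees with few leaves are ideas from~\cite{BKW,DKKMMO}. Unlike the surgery on formulas in~\cite{BB}, Lemma~\ref{lem:extend} produces trees made of the given constraints, which is what lets us track potentials.

Three features account for the new exponent. A variable that is unlucky in one round is usually postponed rather than deleted. The additional thresholds carry coarse potentials through the variables of higher rank, so no encoding of tuples as elements is needed. Finally, a scale costs a full factor $\delta$ only when it contains two elements of comparable mass. This is the source of $\lfloor d/2\rfloor$.

\section{The hardness of improving the exponent}

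The example for Theorem~\ref{thm:hard} has exactly two elements at each scale. We use the following result of Raghavendra.

\begin{theorem}[\cite{Rag}]\label{thm:rag}
Assume the Unique Games Conjecture. Suppose that an instance of $\CSP(\relstr A)$ has a basic SDP solution of average error at most $e$, while every assignment violates at least a $v$-fraction of its constraints. Then for every $\xi>0$ with $e+\xi<v-\xi$ it is NP-hard to distinguish $(1-e-\xi)$-satisfiable instances from those that are not $(1-v+\xi)$-satisfiable.
\end{theorem}

Let $J=k-1$ and $A=\{\pm1,\dots,\pm J\}$. If $d$ is odd, we add an element that occurs in no relation; this affects none of what follows. Call $|a|$ the \emph{level} of $a$. The structure $\relstr A$ has, for $1\le j\le J$, the relations
\begin{align*}
E_j&=\{(a,a)\mid |a|\le j\}\cup\{(a,b)\mid |a|\ge j,\ |b|>j\},\\
F_j&=\{(a,a)\mid |a|\ne j\}\cup\{(j,-j),(-j,j)\}.
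\end{align*}

\begin{lemma}\label{lem:maj}
The structure $\relstr A$ has a majority polymorphism.
\end{lemma}

\begin{proof}
Given three arguments, let $l$ be their least level. If an element of level $l$ is repeated, let $\maj$ return it. Otherwise let it return the first argument of level greater than $l$, which exists because each level has only two elements. This is a majority operation. It commutes with every level-preserving permutation, so it preserves $F_j$.

Take three pairs $(a_i,b_i)\in E_j$. If some entry has level below $j$, then the two triples have the same least level, attained by the same elements in the same positions. So $\maj$ selects one of the three pairs.

Otherwise all levels are at least $j$. On these levels put $\chi(\pm j)=\pm1$ and $\chi(a)=0$ for $|a|>j$. Then $\chi$ maps $\maj$ to the median, and $(a,b)\in E_j$ if and only if $\chi(b)\in\{0,\chi(a)\}$. If the median of the $\chi(b_i)$ is nonzero, then two of the $\chi(b_i)$ have this value, and so do the corresponding $\chi(a_i)$. Thus $E_j$ is preserved.
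\end{proof}

For $n\ge3$ define an instance $\inst G_n$ with variables $x_{j,i}$, where $1\le j\le J$ and $-n\le i\le n$, identifying $x_{j+1,0}$ with $x_{j,n}$. Its $J(2n+1)$ constraints are
\[
E_j(x_{j,i},x_{j,i+1}),\quad E_j(x_{j,-i},x_{j,-i-1})\quad(0\le i<n),\qquad F_j(x_{j,n},x_{j,-n}).
\]

\begin{lemma}\label{lem:gap}
The instance $\inst G_n$ is unsatisfiable, but it has a basic SDP solution in which every constraint has error $O(n^{-k})$.
\end{lemma}

\begin{proof}
Suppose that $x_{j,0}$ has level at least $j$ in a solution. Then so do $x_{j,n}$ and $x_{j,-n}$. If $x_{j,n}$ had level exactly $j$, then $F_j$ would give $x_{j,-n}=-x_{j,n}$, while the two $E_j$-paths would make both equal to $x_{j,0}$. Hence $x_{j,n}$ has level greater than $j$. By induction, $x_{J,n}$ has level greater than $J$, which is impossible.

For the SDP solution put $\tau=\pi/(2n)$, $\gamma=\cos^2\tau$ and $q=1-\gamma^n$. Then $q\le n\tau^2\le3/n$. We work in the orthogonal sum of $L^2(0,1]$, of $J$ planes, and of a space of spare vectors. Let $v_l(\alpha)$ be the unit vector at angle $\alpha$ in the $l$-th plane. To each variable $x$ we assign a partition of $(0,1]$ into intervals $I_1,\dots,I_J$, and a unit vector $w_l$ for each nonempty $I_l$. We put $u_0=\mathbf 1_{(0,1]}$ and
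\[
u_{x,\pm l}=\tfrac12\bigl(\mathbf 1_{I_l}\pm\sqrt{|I_l|}\,w_l\bigr).
\]
For $x=x_{j,i}$ the data are as follows.
\begin{itemize}
\item For $l<j$, let $I_l=(q^l,q^{l-1}]$ and $w_l=v_l(\pi/2)$.
\item Let $w_j=v_j(i\tau)$. If $j=J$, let $I_J=(0,q^{J-1}]$.
\item If $j<J$, put $z=q^{j-1}(1-\gamma^{|i|})$, and let $I_j=(z,q^{j-1}]$ and $I_{j+1}=(0,z]$. Later intervals are empty. Let $w_{j+1}=v_{j+1}(0)$ if $|i|=n$. Otherwise let $w_{j+1}$ be a fresh spare vector, orthogonal to all others.
\end{itemize}
The data of $x_{j,n}$ and $x_{j+1,0}$ agree. At each variable the vectors are orthogonal and sum to $u_0$.

Let $x,x'$ be the two variables of a constraint, and put primes on the data of $x'$. For signs $\zeta,\zeta'$ we have
\[
4\langle u_{x,\zeta l},u_{x',\zeta'l'}\rangle=|I_l\cap I'_{l'}|+\zeta\zeta'\sqrt{|I_l|\,|I'_{l'}|}\,\langle w_l,w'_{l'}\rangle ,
\]
where the last term vanishes unless $l=l'$. The inner products sum to $1$. We check that they are nonnegative, so that they define the local distribution, and we compute its error.

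For an $F_j$-constraint the partitions coincide, $w'_j=-w_j$, and $w'_l=w_l$ for $l\ne j$. So we get a distribution supported on $F_j$.

For an $E_j$-constraint, levels below $j$ contribute only pairs $(a,a)$. Suppose that $j<J$. Then $I'_j\subseteq I_j$ and $|I'_j|=\gamma|I_j|$, so
\[
\sqrt{|I_j|\,|I'_j|}\,\langle w_j,w'_j\rangle=|I'_j|=|I_j\cap I'_j| .
\]
Thus $(j,-j)$ and $(-j,j)$ have probability zero. The other possible contributions come from $(j,j)$, from $(-j,-j)$, and from the pairs of levels $(j,j+1)$ and $(j+1,j+1)$. They are nonnegative, the last because $w_{j+1}\perp w'_{j+1}$, and all these pairs lie in $E_j$. So the error is zero.

Finally, for $j=J$ the inner products at level $J$ are $q^{J-1}(1\pm\cos\tau)/4\ge0$. The error is $q^{J-1}(1-\cos\tau)/2=O(n^{-J-1})=O(n^{-k})$.
\end{proof}

To prove Theorem~\ref{thm:hard}, let $\eps$ be small and choose $n=\Theta(\eps^{-1/k})$ so that the error in Lemma~\ref{lem:gap} is at most $\eps/2$. Every assignment violates at least a fraction $v=1/(J(2n+1))=\Omega(\eps^{1/k})$ of the constraints of $\inst G_n$. Apply Theorem~\ref{thm:rag} with $e=\xi=\eps/2$. Since $k\ge2$, we still have $v-\xi=\Omega(\eps^{1/k})$.

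\section{Conclusion}

The worst-case exponent of a near unanimity structure depends only on the size of its domain, and binary structures with a majority polymorphism already attain it. The upper and lower bounds on the loss still differ by a factor $\eps^{-\eta}$, and we do not know whether $O(\eps^{1/k})$ is always achievable. It would also be interesting to understand individual structures. Is the exponent of every near unanimity structure, when finite, the reciprocal of an integer, and can it be computed from the structure?

\end{document}
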